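# Unbounded Lie ∞-groupoids: mapping spaces, essential image, and the necessity of hypercompletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For finite $n$, derived Lie $n$-groupoids localized at weak equivalences are the geometric $n$-stacks. Zeng constructed a category of fibrant objects for $n=\infty$. He left open its mapping spaces, its essential image, and whether hypercompletion is needed. We compute the mapping spaces out of every object with locally finite-dimensional levels. We identify the essential image intrinsically for finite-dimensional levels, in both ordinary and derived geometry. We show that hypercompletion can be omitted exactly when the ambient topos is already hypercomplete. This answers Zeng's question negatively in general.

## 1. Introduction

An ordinary or derived *Lie ∞-groupoid* is a simplicial manifold $X$ whose horn maps $X_n\to X(\Lambda^n_i)$, $n\ge1$, are surjective submersions. It is a *Lie $n$-groupoid* if these maps are equivalences above degree $n$.

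We follow the notation of [Ze, §4]. Let $\mathcal X=\mathrm{Sh}(\mathsf{Aff}_\kappa)$ be the ∞-topos of sheaves on affine derived manifolds, and let $\mathcal H$ be its hypercompletion. Write $|X|\in\mathcal X$ for realization and $\|X\|=|X|^\wedge\in\mathcal H$. Let $\mathscr R_\infty$ be the category of strict Reedy-fibrant models of derived Lie ∞-groupoids. Its fibrations are the Reedy fibrations whose relative horn maps are surjective submersions. Let $W_{\rm sh}$ and $W_{\rm hyp}$ be the maps inverted by $|-|$ and $\|-\|$. All localizations are ∞-categorical.

### Previous results

For **finite** $n$, localizing $n$-groupoids gives geometric $n$-stacks. This is due to Pronk for Lie groupoids [Pk], to Pridham in homotopical algebraic geometry [Pr], and to Nuiten for derived manifolds [Nu1, Prop. 5.2.17]; see also [Nu2]. Pridham's resolution of an $n$-stack takes $2^n-1$ steps and depends on the finiteness of $n$.

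For $n=\infty$, Rogers and Zhu [RZ] made ordinary Lie ∞-groupoids an incomplete category of fibrant objects, and described its mapping spaces by spans. Zeng [Ze, Main Theorem 1, Theorem 4.16] proved that $(\mathscr R_\infty,W_{\rm hyp})$ is a Brown category of fibrant objects. He proved a Banach analogue in [Ze, Theorem 6.16].

Zeng lists the mapping spaces and the essential image of unbounded realization as open problems. His Question 4.17 asks whether the remaining Brown axiom for $W_{\rm sh}$ holds:

> $\mathbf{AP}_\infty$: every pullback of a fibration in $W_{\rm sh}$ lies in $W_{\rm sh}$.

### New results

Call a derived manifold *finite-dimensional* if its underlying space is separable, metrizable and of finite covering dimension. No condition is placed on its structure sheaf. Every derived manifold locally of finite type is locally finite-dimensional.

**Theorem A (mapping spaces).** *Let $X,Y\in\mathscr R_\infty$, with $X_0$ locally finite-dimensional and $Y$ arbitrary. Then*
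$$\mathrm{Map}_{\mathscr R_\infty[W_{\rm hyp}^{-1}]}(X,Y)\xrightarrow{\ \sim\ }\mathrm{Map}_{\mathcal H}(\|X\|,\|Y\|)\xleftarrow{\ \sim\ }\mathrm{Map}_{\mathcal X}(|X|,|Y|).$$
*On the full subcategory $\mathscr R^{\rm lfd}_\infty$ of such $X$, we have $W_{\rm sh}=W_{\rm hyp}$. This subcategory is a Brown category of fibrant objects, and realization embeds its localization fully faithfully in both $\mathcal X$ and $\mathcal H$.*

In §3 we define *geometric stacks* by the usual recursion on smooth atlases, without requiring the recursion to terminate. The definition involves no simplicial objects.

**Theorem B (essential image).** *Realization is an equivalence*
$$\{\text{Lie ∞-groupoids}\}[W^{-1}]\simeq\{\text{geometric stacks}\}$$
*in each of the following settings:*

1. *ordinary manifolds, with stalkwise weak equivalences;*
2. *finite-dimensional derived manifolds, with $W=W_{\rm sh}=W_{\rm hyp}$.*

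**Theorem C (hypercompletion).** *In the derived smooth setting, and in the Banach setting of [Ze, §6], the following are equivalent:*

1. *$\mathbf{AP}_\infty$ holds;*
2. *the ∞-topos of sheaves on the test site is hypercomplete;*
3. *$W_{\rm sh}=W_{\rm hyp}$.*

*These conditions fail if an affine test or a Banach chart contains a Hilbert cube. In particular, they fail if $\mathbb R^{\mathbb N}$ is a test, or if some nonempty Banach chart is infinite-dimensional.*

Thus the dimension hypothesis in Theorem A cannot simply be dropped. We do not compute the $W_{\rm hyp}$-mapping spaces out of infinite-dimensional objects. Nor do we compute the localizations of Zeng's Banach and associative categories.

The difficulty in Theorems A and B lies in the degeneracies. Split hypercovers do not give smooth resolutions, because the diagonal of a smooth map is not smooth (see [EP]). We instead thicken the degenerate simplices by a tubular neighbourhood theorem for maps into stacks, proved by induction on covering dimension. This never alters the levels already constructed, so it can be repeated infinitely often.

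## 2. Conventions and quoted facts

Sections 2–6 treat three choices of a category $\mathcal D$ together:

- **(M)** Hausdorff second-countable manifolds whose components have bounded dimension;
- **(F)** finite-dimensional derived manifolds;
- **(L)** locally finite-dimensional derived manifolds.

In case (M), $\mathcal H$ denotes hypersheaves on Euclidean open sets. The stalkwise weak equivalences are then the maps inverted by $\|-\|$ [Ze, Theorem 3.6].

An object of $\mathcal D$ is *good* if it is a disjoint union of finite-dimensional objects. This is automatic in (M) and (F). A *surjection* of stacks means an effective epimorphism.

### Derived manifolds

A *submersion* is a map that is locally a projection $V\times\mathbb R^r\to V$. Derived manifolds have finite limits, and the underlying space of a limit is the limit of the underlying spaces. Hence finite-dimensional, good, and locally finite-dimensional derived manifolds are each closed under finite limits. We use two standard facts.

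**(D1)** Let $g$ be a $T$-map between submersions over $T$. If its derivative along the fibres is surjective (bijective) at a point, then $g$ is a submersion (an open embedding) near that point.

Indeed, every function on $T\times\mathbb R^a$ is locally of the form $\varphi(t,x)$, with $t:T\to\mathbb R^m$ and $\varphi$ an ordinary smooth function. So $g$ is locally a base change of a map of ordinary manifolds over $\mathbb R^m$, to which the inverse function theorem applies.

**(D2)** If $T$ is good and $C_0,C_1\subset T$ are disjoint closed sets, there is a morphism $f:T\to\mathbb R$ with $f<0$ on $C_0$ and $f>1$ on $C_1$.

This is the usual partition of unity argument; compare [Jo, Ch. 4]. It applies because nonvanishing loci of local functions form a basis, and each finite-dimensional summand is regular and Lindelöf.

Fix a smooth $\beta:\mathbb R\to\mathbb R$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

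**Lemma 2.1.** *If $G\in\mathcal X$ is a colimit of locally finite-dimensional derived manifolds, then $\mathrm{Map}(G,F)\simeq\mathrm{Map}(G^\wedge,F^\wedge)$ for every $F\in\mathcal X$.*

*Proof.* We may assume that $G=T$ is a finite-dimensional derived manifold. Restriction from $\mathcal X$ to sheaves on the topological space $T$ preserves finite limits and surjections. It therefore preserves ∞-connective maps, such as $F\to F^\wedge$. The topos $\mathrm{Sh}(T)$ is hypercomplete [HTT, 7.2.3.6, 7.2.1.12]. Hence $F(T)\simeq F^\wedge(T)$. ∎

In particular, $\mathcal D$ is a full subcategory of $\mathcal H$.

### Simplicial objects

Write $cF$ for a constant simplicial object and $U(K)$ for the limit of $U$ weighted by $K$. Write $L_nU$ for the latching object, formed in the ambient topos. For a map $U\to Q$, put
$$M_n(U/Q)=U(\partial\Delta^n)\times_{Q(\partial\Delta^n)}Q_n .$$
The map is a *hypercover* if each matching map $U_n\to M_n(U/Q)$, $n\geq 0$, is surjective. A hypercover is *étale* or *smooth* if its matching maps are. Attaching the missing face to a horn shows that

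$(\ast)$ $\quad M_n(U/Q)\to U(\Lambda^n_i)\times_{Q(\Lambda^n_i)}Q_n$ is a base change of $U_{n-1}\to M_{n-1}(U/Q)$.

We quote the following results.

- **(S1)** In $\mathcal H$, realization inverts hypercovers and preserves pullbacks along maps with surjective relative horn maps [Pr, Prop. 1.19], [Ze, Theorem 4.15], [SAG, §A.5].
- **(S2)** If the horn maps of $Y$ are surjective, then $Y\to c\|Y\|$ is a hypercover [SAG, Cor. A.5.6.4].
- **(S3)** Extending $U\to Q$ from degrees $<n$ to degree $n$ amounts to factoring the canonical map $L_nU\to M_n(U/Q)$ through an object $U_n$ [HTT, A.2.9.14–16].
- **(S4)** Localizing $\mathscr R_\infty$ at levelwise equivalences gives the ∞-category of coherent derived Lie ∞-groupoids [Ze, Lemma 4.10]. The proof applies to any full subcategory closed under levelwise equivalence.

By (S4) we may work with coherent diagrams.

## 3. Geometric stacks

For a class $\mathcal S$ of maps in $\mathcal H$, let $\Phi(\mathcal S)$ be the class of maps $S\to S'$ with the following property:

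> For every $T\to S'$ with $T\in\mathcal D$, there is a surjection $A\to S\times_{S'}T$ in $\mathcal S$ such that $A\in\mathcal D$ and $A\to T$ is a submersion.

The operator $\Phi$ is monotone. The union $\mathrm{Sm}$ of all classes with $\mathcal S\subset\Phi(\mathcal S)$ is therefore its largest fixed point.

**Definition.** The maps in $\mathrm{Sm}$ are *smooth*. An *atlas* is a smooth surjection from an object of $\mathcal D$. A stack is *geometric* if it has an atlas.

From now on, "smooth" has this meaning. The recursion is the one defining $n$-geometric stacks [Si], read coinductively.

A *representable submersion* is a map whose base change to every $T\in\mathcal D$ is a submersion in $\mathcal D$.

**Lemma 3.1.**

(a) *Smooth maps include representable submersions and are stable under base change and composition.*

(b) *If $g$ is a smooth surjection and $fg$ is smooth, then $f$ is smooth.*

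(c) *A smooth map between objects of $\mathcal D$ is a submersion.*

(d) *If $W\in\mathcal D$ and $S$ is geometric, then smoothness of $g:W\to S$ is local on $W$.*

(e) *Let $S\to T$ be smooth and let $B\to T$ be a submersion in $\mathcal D$. If a $T$-map $g:B\times\mathbb R^r\to S$ restricts to a smooth map on $B\times0$, then it is smooth near $B\times0$.*

*Proof.* (a) The class of representable submersions satisfies $\mathcal S\subset\Phi(\mathcal S)$, using identity maps as atlases. Every class $\Phi(\mathcal S)$ is stable under base change.

Let $S\to S'\to S''$ be smooth, and take $T\to S''$. Choose an atlas $A'\to S'\times_{S''}T$ submersive over $T$. Then choose an atlas $A\to S\times_{S'}A'$ submersive over $A'$. The surjection $A\to S\times_{S''}T$ is a composite of two smooth maps. Thus $\mathrm{Sm}\circ\mathrm{Sm}\subset\Phi(\mathrm{Sm}\circ\mathrm{Sm})$.

(b) After base change to $T$, an atlas of the source of $g$ is also an atlas of its target.

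(c) Let $S\to T$ be smooth, and choose an atlas $A\to S$ submersive over $T$. It has local sections. Hence each germ of $S$ is a retract of a germ $(T\times\mathbb R^r,(t,0))$, in the homotopy category of germs over $T$.

Let $e$ be the corresponding idempotent and let $P$ be its fibre derivative. Using fibrewise linear operations, put
$$u=Pe+(1-P)(\mathrm{id}-e).$$
Its fibre derivative is the identity, so $u$ is invertible by (D1). Moreover $ue=Pe=Pu$. By uniqueness of splittings of idempotents, the germ of $S$ is equivalent to the germ of $T\times\operatorname{im}P$.

(d) Choose atlases $A\to S$ and $R\to W\times_SA$. Then $R\to W$ is a surjective submersion. If $g$ is smooth on an open set $W'$, then $R|_{W'}\to A$ is a submersion by (a) and (c). Conversely, if $R\to A$ is a submersion on an open set $R'$, then $g$ is smooth on the image of $R'$ by (b). These two statements give (d).

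(e) Use the same notation with $W=B\times\mathbb R^r$. Both $R$ and $A$ are submersive over $T$. By hypothesis, $R\times_W(B\times0)\to A$ is a submersion. So $R\to A$ has surjective fibre derivative at every point above $B\times0$. Apply (D1) and the converse statement in (d). ∎

**Lemma 3.2.** *Suppose the horn maps of a simplicial object $Y$ of $\mathcal H$ are representable surjective submersions. Then $Y\to c\|Y\|$ is a smooth hypercover.*

*Proof.* The maps $q_n:Y_n\to M_n:=M_n(Y/c\|Y\|)$ are surjective by (S2). Put $H=Y(\Lambda^{n+1}_0)$. Since horns are contractible, $(\ast)$ gives $M_{n+1}=H\times_{M_n}Y_n$. The map $H\to M_n$ is surjective, because the surjection $q_nd_0$ factors through it.

Let $\mathcal S$ consist of the composites $uq$, where $q$ is a base change of some $q_n$ and $u$ is a representable submersion. The base change of such a composite to $T\in\mathcal D$ has the form
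$$T_1\times_{M_n}Y_n\to T_1\to T,$$
where $T_1\to T$ is a submersion in $\mathcal D$.

Choose an open cover $T_2\to T_1$ that lifts to $H$, countable in cases (M) and (F). Put $A=T_2\times_HY_{n+1}$. Then $A\to T$ is a submersion. The surjection
$$A\to T_2\times_HM_{n+1}=T_2\times_{M_n}Y_n\to T_1\times_{M_n}Y_n$$
is a base change of $q_{n+1}$ followed by a representable submersion. Thus $\mathcal S\subset\Phi(\mathcal S)$, and every $q_n$ is smooth. ∎

The lemma applies to every Lie ∞-groupoid in $\mathcal D$, so the realization of such an object is geometric. In case (L), it also applies to the hypercompletion of an arbitrary derived Lie ∞-groupoid, by Lemma 2.1.

## 4. Extending maps from the degenerate simplices

Let $j:L\to T$ be a map in $\mathcal H$ with $T\in\mathcal D$. For an open set $O\subset T$, put $L_O=L\times_TO$. An *extension* of a map $\sigma$ along $j$ means a map $e$ together with a homotopy $ej\simeq\sigma$ over the base.

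Call $j$ *tame at $p\in T$* if the following holds. For every open $O\ni p$ and every smooth $S\to O$, each $O$-map $L_O\to S$ extends to a section of $S$ on some neighbourhood of $p$.

If $j$ is tame at $p$, then $(j,0):L\to T\times\mathbb R^N$ is tame at $(p,0)$. To see this, first extend to $T\times0$ near $p$ and lift locally to an atlas. In submersion coordinates the lift is a tuple of functions, which we extend constantly along $\mathbb R^N$.

**Lemma 4.1.** *Let $n\ge1$, and let $U$ be a simplicial object defined in degrees $<n$, with good levels. Let*
$$L_nU\xrightarrow{\,j\,}T\to U(\Lambda^n_0)$$
*factor the canonical map, with $T$ good. Then $Z=\bigcup_is_i(U_{n-1})$ is closed in $T$, and $j$ is tame at every point of $Z$. Moreover, a map from $L_nU$ to an object of $\mathcal D$ induces a continuous map on $Z$.*

*Proof.* The factorization supplies maps $s_0,\dots,s_{n-1}:U_{n-1}\to T$ and $d_1,\dots,d_n:T\to U_{n-1}$ satisfying the simplicial identities. We will not need $d_0$.

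The object $L=L_nU$ is the colimit of the objects $U^I=U_{n-|I|}$, indexed by the nonempty sets $I\subset\{0,\dots,n-1\}$ of degeneracy directions. It is built by attaching $U^I=U_k$ along $L_kU\to U_k$, in order of decreasing $|I|$. Each $U^I\to T$ has a retraction, so it is a closed embedding of Hausdorff spaces. In particular $Z$ is closed.

Suppose points satisfy $s_ix=s_my$ with $i<m$. Applying $d_{m+1}$ gives $y=s_id_mx$, so the common point comes from $U^{\{i,m\}}$. Consequently, for a map from $L_O$ to an object of $\mathcal D$, the induced maps on the closed sets $U^I\cap O$ agree on overlaps. This proves the last assertion.

*Step 1: functions on $L$ extend to $T$.* Regard $\mathrm{Map}(-,\mathbb R)$ as a connective spectrum. Let $a_0,\dots,a_{n-1}\in\pi_q\mathrm{Map}(U_{n-1},\mathbb R)$ be compatible, meaning that $s_i^*a_m=s_{m-1}^*a_i$ for $i<m$.

If $a_0=\dots=a_{m-1}=0$, put $b=d_{m+1}^*a_m$. Then $s_m^*b=a_m$, while for $i<m$
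$$s_i^*b=d_m^*s_i^*a_m=d_m^*s_{m-1}^*a_i=0 .$$
Subtracting such elements successively shows that every compatible tuple comes from $\pi_q\mathrm{Map}(T,\mathbb R)$. This is the argument of [BK, X.4.9].

The same computation applies to every $U_k$ with $k<n$. By induction, the Mayer–Vietoris sequences of the attachments above are therefore short exact. So $\pi_q\mathrm{Map}(L,\mathbb R)$ is the group of compatible tuples. Taking $q=0$ proves Step 1.

We now prove tameness by induction on $n$. Fix $p\in Z\cap O$, a smooth $S\to O$, an $O$-map $\sigma:L_O\to S$, and an atlas $A\to S$.

*Step 2: $\sigma$ lifts to $A$ near $p$.* We lift over one $U^I=U_k$ at a time. If $p\notin U^I$, shrink $O$ to miss $U^I$. Otherwise we must extend, near $p$, a section of the smooth surjection
$$U^I_O\times_SA\to U^I_O$$
which is given on $(L_kU)_O$. If $p$ is a degenerate point of $U_k$, the induction hypothesis applies. If it is not, then $L_kU$ is empty near $p$, and surjectivity suffices. Since $U^I\to T$ is an embedding, each required shrinking can be achieved by shrinking $O$.

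*Step 3: conclusion.* The lift is continuous on $Z\cap O$. After shrinking $O$, it therefore lands in a single submersion chart $O\times\mathbb R^r\subset A$. It is then given by a map $v:L_O\to\mathbb R^r$.

By (D2), choose $f:T\to\mathbb R$ with $f(p)>1$ and $f<0$ outside $O$. Extend $\beta(f)v$ by zero to $L$, and then to $T$ by Step 1. Near $p$, the graph of this function, composed with $A\to S$, extends $\sigma$. ∎

The next result globalizes tameness. Lifting a map to an atlas is itself an extension problem for another smooth stack. For an untruncated stack this recursion need not end. We make it end by lowering the covering dimension at each step.

**Proposition 4.2.** *Let $T$ be finite-dimensional, and let $j:L\to T$ be tame at every point of a closed set $K\subset T$. Let $S\to T$ be smooth, and let $\sigma:L\to S$ be a $T$-map.*

(a) *The map $\sigma$ extends to a section of $S$ on a neighbourhood of $K$.*

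(b) *Suppose $S$ has an atlas of bounded relative dimension over $T$. Then, for some $N$, the map $\sigma$ extends along $(j,0)$ to a smooth $T$-map $W\to S$, where $W$ is an open neighbourhood of $K\times0$ in $T\times\mathbb R^N$.*

*Proof.* For an open set $G\subset T\times\mathbb R^N$, define the homotopy fibres
$$\mathcal E(G)=\mathrm{fib}_\sigma\big(\mathrm{Map}_T(G,S)\to\mathrm{Map}_T(L_G,S)\big),$$
$$\mathcal I_r(G)=\mathrm{fib}_0\big(\mathrm{Map}(G,\mathbb R^r)\to\mathrm{Map}(L_G,\mathbb R^r)\big).$$
These are sheaves of spaces. Sections of $\mathcal I_r$ can be added and multiplied by functions $\beta(f)$. Multiplication by $\beta(f)$ is zero on $\{f<0\}$ and is the identity on $\{f>1\}$. These identities come from strict identities between maps of Euclidean spaces, so they hold coherently.

We prove (a) and (b), for all data at once, by induction on $d=\dim K$. The case $K=\varnothing$ is trivial.

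*Step 1: charts.* Near each point of $K$, extend $\sigma$ to a section by tameness, and lift the section to an atlas. Choose submersion coordinates and translate the section to zero. This gives a smooth $T$-map $c:O\times\mathbb R^r\to S$ belonging to $\mathcal E(O\times\mathbb R^r)$. Composition with $c$ is a map of sheaves $\mathcal I_r\to\mathcal E$ over $O\times\mathbb R^N$.

Choose countably many such charts $c_i:O_i\times\mathbb R^{r_i}\to S$, with the $O_i$ locally finite in $T$ and covering $K$. In (b), add dummy coordinates so that all $r_i$ equal a fixed $r$.

*Step 2: lowering the dimension.* By the separation theorem of dimension theory [En, 1.5.13], there are open sets $V_i$ covering $K$ with
$$\overline V_i\subset O_i,\qquad \dim(K\cap\partial V_i)\le d-1 .$$
The set $C=K\cap\bigcup_i\partial V_i$ is closed. It has dimension at most $d-1$ by the sum theorem [En, 1.5.3]. The open sets $P_i=V_i\setminus\bigcup_{k<i}\overline V_k$ are pairwise disjoint and cover $K\setminus C$.

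Apply the induction hypothesis to $C$. We obtain $e\in\mathcal E(W_0)$, where $W_0$ is an open neighbourhood of $C\times0$ in $T'=T\times\mathbb R^N$. In (a) we take $N=0$, and in (b) the map $e$ is smooth. A prime on a subset of $T$ will denote its product with $\mathbb R^N$.

*Step 3: expressing $e$ in the charts.* Put $W_i=W_0\cap O_i'$ and $C_i=(C\cap\overline V_i)\times0$. Consider the smooth map
$$W_i\times_{e,S,c_i}(O_i\times\mathbb R^{r_i})\to W_i .$$
It has a section over $L_{W_i}$, because $e$ and $c_i$ both extend $\sigma$. By (a) in dimension at most $d-1$, this section extends near $C_i$. Such an extension is precisely a section $v_i$ of $\mathcal I_{r_i}$ together with a path $c_iv_i\simeq e$ in $\mathcal E$.

The set $C_i$ is closed in $T'$. By (D2), we can cut off $v_i$ and extend it by zero. We obtain $v_i\in\mathcal I_{r_i}(T')$ with
$$c_iv_i\simeq e\quad\text{on an open set }G_i,\qquad C_i\subset G_i\subset W_i .$$
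Put
$$G=W_0\setminus\bigcup_i\big(\overline V_i{}'\setminus G_i\big).$$
This set is open by local finiteness. It contains $C\times0$, and $G\cap P_i'\subset G_i$.

*Step 4: proof of (a).* Glue $e$ on $G$ to the sections $c_iv_i$ on $\coprod_iP_i$. Only two open sets are being glued, so the paths on their intersection are the entire descent datum. The union of the two sets contains $K$.

*Step 5: proof of (b).* Choose $f:T'\to\mathbb R$ with $f<0$ on $C\times0$ and $f>1$ outside $G$. Put $G^\circ=\{f<0\}\subset G$. Introduce a new variable $y\in\mathbb R^r$, and define
$$\tilde e(t,y)=\begin{cases}e(t),&t\in G^\circ,\\ c_i\big(v_i(t)+\beta(f(t))\,y\big),&t\in P_i'.\end{cases}$$
On the overlap, $\beta(f)=0$ and $c_iv_i\simeq e$. So these sections of $\mathcal E$ glue, as in Step 4.

Let $t\in K\times0$. If $t\in G$, then near $t$ the restriction of $\tilde e$ to $y=0$ is the smooth map $e$. Hence $\tilde e$ is smooth near $(t,0)$ by Lemma 3.1(e).

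If $t\notin G$, then $t$ lies in some $P_i'$, and $\beta(f)=1$ near $t$. There $\tilde e$ is a submersion to $O_i\times\mathbb R^r$ followed by $c_i$, so it is again smooth.

By Lemma 3.1(d), $\tilde e$ is smooth on a neighbourhood of $K\times0$ in $T\times\mathbb R^{N+r}$. ∎

## 5. Resolutions

Let $\mathcal K$ be the ∞-category of simplicial objects $Q$ of $\mathcal H$ such that $Q_0$ is geometric and all horn maps are smooth surjections. By $(\ast)$, the source of a smooth hypercover of an object of $\mathcal K$ is again in $\mathcal K$.

A horn $\Lambda^n_i$ is built from a vertex by attaching simplices along horns of dimension $<n$. Suppose the levels of $U$ below degree $n$ lie in $\mathcal D$, and its horn maps below degree $n$ are smooth surjections. By induction and Lemma 3.1(c), those maps are submersions and $U(\Lambda^n_i)\in\mathcal D$. In particular, the objects of $\mathcal K$ with levels in $\mathcal D$ are exactly the Lie ∞-groupoids in $\mathcal D$.

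**Theorem 5.1.**

(i) *In cases (M) and (F), every $Q\in\mathcal K$ has a smooth hypercover $U\to Q$ by a Lie ∞-groupoid in $\mathcal D$.*

(ii) *In case (L), every Lie ∞-groupoid $Q$ in $\mathcal D$ has a smooth hypercover by a Lie ∞-groupoid with good levels.*

*Proof.* Start with a good atlas $U_0\to Q_0$. Suppose $U\to Q$ has been constructed in degrees $<n$. Put
$$T=U(\Lambda^n_0),\qquad S=M_n(U/Q).$$
Then $T$ is a good object of $\mathcal D$. The map $S\to T$ is smooth, by $(\ast)$ and the horn condition on $Q$. Choose a good atlas $A\to S$.

Let $\sigma:L_nU\to S$ be the canonical map. By Lemma 4.1, the map $L_nU\to T$ is tame along the closed degenerate locus $Z$.

In (i), $A\to T$ has bounded relative dimension because $A$ is finite-dimensional. Proposition 4.2(b), with $K=Z$, factors $\sigma$ as
$$L_nU\to W\to S,$$
with $W\in\mathcal D$ and $W\to S$ smooth.

In (ii), $S\to T$ is a submersion of derived manifolds. Its relative dimension is locally constant along the continuous map $Z\to S$. So $Z$ is the union of a discrete family of closed sets $Z_\alpha$, each lying in one finite-dimensional summand of $T$ and having constant relative dimension $r_\alpha$. Since $T$ is metrizable, the $Z_\alpha$ have disjoint finite-dimensional open neighbourhoods. Over each of them, apply Proposition 4.2(b) to the open part of $S$ of relative dimension $r_\alpha$. The disjoint union of the results gives the same factorization, with $W$ good.

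In both cases set $U_n=W\sqcup A$. The map $U_n\to S$ is a smooth surjection through which $\sigma$ factors. Apply (S3) and continue. ∎

**Proposition 5.2.** *Let $X$ and $Y$ be Lie ∞-groupoids, both ordinary or both derived, and suppose $X$ has good levels. Every map $f:\|X\|\to\|Y\|$ is represented by a span*
$$X\leftarrow U\to Y$$
*of Lie ∞-groupoids, in which $U\to X$ is an étale hypercover with good levels.*

*Proof.* Work in case (M) or (L). Use $f$ to form $Q=X\times_{c\|Y\|}Y$. By Lemma 3.2, $Q\to X$ is a smooth hypercover. We construct $U\to Q$ so that the composite $U\to X$ is an étale hypercover.

Suppose this has been done in degrees $<n$. The object $T=M_n(U/X)$ is obtained from $X_n$ by finitely many base changes of lower matching maps. It is therefore a good object of $\mathcal D$. The map
$$S=M_n(U/Q)\to T$$
is a base change of $Q_n\to M_n(Q/X)$, so it is a smooth surjection.

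Apply Lemma 4.1, and then Proposition 4.2(a) on each finite-dimensional summand of $T$. The map $L_nU\to S$ extends to a section of $S$ on an open neighbourhood $O$ of the degenerate locus. For $n=0$, take $O=\varnothing$.

Choose also an open cover $T'\to T$ that lifts to $S$, with $T'\in\mathcal D$ good. Set $U_n=O\sqcup T'$ and apply (S3). The matching map $U_n\to T$ is étale and surjective.

The resulting $U$ is a Lie ∞-groupoid by $(\ast)$. The map $U\to Q$ supplies both the span and its identification with $f$. ∎

## 6. Proofs of Theorems A and B

### Proof of Theorem A

The vertex maps $X_n\to X_0$ are submersions, so every level of $X$ is locally finite-dimensional. Lemma 2.1 gives the right-hand equivalence in the theorem.

The same lemma shows that hypercompletion is fully faithful on realizations of objects of $\mathscr R^{\rm lfd}_\infty$. Hence $W_{\rm sh}=W_{\rm hyp}$ there. Products, fibration pullbacks and path objects in $\mathscr R_\infty$ have levels given by finite limits. So $\mathscr R^{\rm lfd}_\infty$ inherits Zeng's Brown structure.

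Let $\mathcal C$ be the localization at $W_{\rm hyp}$ of either $\mathscr R_\infty$ or $\mathscr R^{\rm lfd}_\infty$. Let $\pi:\mathcal C\to\mathcal H$ be realization. The rest of the argument is a variant of Cisinski's approximation argument [Ci, §7.6].

The localization of a category of fibrant objects has finite limits. A functor preserving the terminal object and fibration pullbacks, and inverting weak equivalences, induces a left exact functor on it [Ci, §7.5]. Thus $\pi$ is left exact by (S1). It is also conservative, since every morphism of $\mathcal C$ is a fraction $gw^{-1}$ [Br].

It follows that the comma ∞-category $\mathcal J=(\pi X\downarrow\pi)$ has finite limits. The remaining assertions say that $x=(X,\mathrm{id})$ is initial in $\mathcal J$.

By Theorem 5.1(ii) and Proposition 5.2, $x$ maps to every object of $\mathcal J$. By conservativity, every endomorphism of $x$ is invertible. Hence every morphism $z\to x$ has a section.

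Now take any map $S^k\to\mathrm{Map}(x,y)$. It corresponds to a morphism $x\to y^{S^k}$. A section of
$$x\times_{y^{S^k}}y\to x$$
gives a null-homotopy of the original map. So $\mathrm{Map}(x,y)$ is contractible for every $y$. ∎

### Proof of Theorem B

Let $\mathcal L$ be the ∞-category of Lie ∞-groupoids in $\mathcal D$, and let $\mathcal G$ be that of geometric stacks. Lemma 3.2 gives a realization functor $\pi:\mathcal L\to\mathcal G$. It is essentially surjective, by Theorem 5.1(i) applied to constant objects.

For $Q\in\mathcal K$, let $C(Q)$ be the ∞-category of maps $U\to Q$ with $U\in\mathcal L$ and $\|U\|\to\|Q\|$ an equivalence.

*Claim: every $C(Q)$ is weakly contractible.*

By Theorem 5.1(i), all the $C(Q)$ are nonempty, that is, $0$-connective. Suppose all their classifying spaces are $k$-connective. Given $Q$, choose a smooth hypercover $V\to Q$ with $V\in\mathcal L$.

Consider the functor $C(V)\to C(Q)$. Its comma category over $U\to Q$ is $C(U\times_QV)$. Here $U\times_QV$ belongs to $\mathcal K$, being a smooth hypercover of $U$. All these comma categories are therefore $k$-connective.

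The induced map of classifying spaces is the colimit, over $C(Q)$, of the maps from these comma spaces to a point. It is thus $k$-connective. Its source is contractible, since $C(V)$ has a terminal object. Hence $C(Q)$ is $(k+1)$-connective, which proves the claim.

For $F\in\mathcal G$, identify $C(cF)$ with the full subcategory of $(F\downarrow\pi)$ on the equivalences $F\to\|U\|$. The comma category of this inclusion over $F\to\|X\|$ is $C(Q)$, where
$$Q=X\times_{c\|X\|}cF .$$
Indeed, $\|Q\|\simeq F$ by universality of colimits. Also $Q\in\mathcal K$: its horn maps are base changes of those of $X$, and $Q_0\to F$ is smooth by Lemma 3.2. By the claim, restriction from $(F\downarrow\pi)$ to $C(cF)$ does not change limits.

Let $\Psi$ be a space-valued functor on $\mathcal L$ that inverts $W$. Its right Kan extension satisfies
$$(\pi_*\Psi)(F)\simeq\lim_{C(cF)}\Psi\simeq\Psi(U)\qquad\text{for every }U\in C(cF).$$
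The second equivalence holds because $C(cF)$ is weakly contractible and all its arrows lie in $W$.

So the counit $\pi^*\pi_*\Psi\to\Psi$ is invertible. Since $\pi^*$ is conservative, the unit is invertible as well. Thus $\mathcal L[W^{-1}]\to\mathcal G$ induces an equivalence on space-valued functors. By Yoneda it is fully faithful, and hence an equivalence. ∎

Theorem B has two consequences for ordinary manifolds. The first is an untruncated analogue, for groups, of Zhu's passage from stacky groupoids to Lie 2-groupoids [Zh].

**Corollary 6.1.**

(a) *Let $G$ be a group object in smooth ∞-stacks. If its underlying stack is presented by a Lie ∞-groupoid, then so is $BG$.*

(b) *Let $Y$ be a semi-simplicial manifold whose horn maps are surjective submersions. Then $\|Y\|$ is presented by a Lie ∞-groupoid.*

*Proof.* (a) The map $G\to *$ is smooth by Lemma 3.1(b). So the bar construction of $G$ lies in $\mathcal K$, and Theorem 5.1(i) applies.

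(b) Each stalk of $Y$ is a Kan semi-simplicial set, so it admits degeneracies [RS]. Hence (S2) and the surjectivity of $d_0$ hold on stalks, and therefore hold for $Y$. The proof of Lemma 3.2 makes no other use of degeneracies. So $Y_0\to\|Y\|$ is an atlas, and Theorem B applies. ∎

## 7. Proof of Theorem C

In this section $\mathcal X$ denotes sheaves, without hypercompletion, on either the derived smooth site or the Banach site. In the Banach case, "open" means strict-open, and $W_{\rm sh}$ is defined by realization in $\mathcal X$.

The implication (2)⇒(3) is immediate. The implication (3)⇒(1) follows from [Ze, Theorems 4.16 and 6.16]. We now assume that $\mathcal X$ is not hypercomplete and construct a counterexample to $\mathbf{AP}_\infty$.

*Step 1: an ineffective hypercover.* There is an ∞-connective map which is not an equivalence on sections over some test $T$. Then the map itself, or one of its iterated diagonals, is not surjective on components over $T$. Pulling back along a point that is missed gives an ∞-connective map $E\to T$ with no section.

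Disjoint unions of open subsets of $T$ are geometric objects in both settings. They are $0$-truncated in $\mathcal X_{/T}$ and closed under finite limits there. Every $T$-map between them is étale. Every surjective one belongs to the horn class of either setting.

We use the standard split hypercover construction (compare [DHI]) to build $U\to cE$ with levels of this kind. Suppose it is given in degrees $<n$. The map
$$M_n(U/cE)\to M_n(U/cT)$$
is a base change of an iterated diagonal of $E\to T$, so it is surjective. Choose an open cover $N_n$ of the target that lifts, and put $U_n=L_nU\sqcup N_n$.

Then $U\to cT$ is an étale hypercover. Its realization $|U|\to T$ factors through $E$, so it has no section. In particular, $U\to cT$ is not in $W_{\rm sh}$.

*Step 2: making it a pullback of an acyclic fibration.* For a finite ordered set $I$, write $U_I=U_{|I|-1}$, with $U_\varnothing=T$. Define
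$$X_n=\coprod_{I\subset[n]}U_I,\qquad Y_n=\coprod_{I\subset[n]}T .$$
A map $\alpha:[m]\to[n]$ sends the summand $I$ to the summand $\alpha^{-1}I$. On $X$ it acts by the map induced by $\alpha^{-1}I\to I$. Thus $Y$ is the product of $T$ with the nerve of the pair groupoid on two objects. The augmentation of $U$ gives a map $p:X\to Y$.

Over the summand $I$ of $Y_n$, the relative matching map of $p$ is
$$U_I\to\lim_{J\subsetneq[n]}U_{I\cap J}.$$
If $I\ne[n]$, this is an isomorphism, since a compatible family is freely determined by its component at $J=I$. If $I=[n]$, it is the matching map of $U\to cT$. Hence $p$ is an étale hypercover. By $(\ast)$, its relative horn maps are étale surjections, and $X$ is a Lie ∞-groupoid.

The assignment $I\mapsto I+1\subset[n+1]$, with the identity on each summand, is an extra degeneracy for both $X\to cT$ and $Y\to cT$. Therefore
$$|X|\simeq T\simeq|Y|\quad\text{in }\mathcal X,$$
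and $p\in W_{\rm sh}$.

The summands $I=[n]$ define a map $cT\to Y$. The pullback of $p$ along it is $U\to cT$, which is not in $W_{\rm sh}$. Finally, strictify this cospan, with Reedy-fibrant objects and with $p$ a Reedy fibration. This changes neither the homotopy horn maps nor the realizations. So $\mathbf{AP}_\infty$ fails, which proves (1)⇒(2).

*Step 3: Hilbert cubes.* Let $i:[0,1]^{\mathbb N}\to T$ be an embedding into an affine test or a Banach chart. It is closed, because $T$ is Hausdorff.

Sheaves on the Hilbert cube do not form a hypercomplete topos [HTT, Counterexample 6.5.4.8]. Choose an ∞-connective map $u$ of such sheaves which is not an equivalence. Then $i_*u$ is a stalkwise equivalence, so it is ∞-connective. It is not an equivalence, because $i^*i_*u\simeq u$.

Extend each sheaf $F$ on the space $T$ to an object of $\mathcal X_{/T}$ by
$$(g:T'\to T)\longmapsto\Gamma(T',g^*F).$$
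On the opens of any test $T'$, the extension of $i_*u$ restricts to the ∞-connective map $g^*i_*u$. So the extension is ∞-connective. It is not an equivalence, as one sees on the opens of $T$. Hence $\mathcal X$ is not hypercomplete.

The space $\mathbb R^{\mathbb N}$ contains a Hilbert cube. So does every nonempty open subset of an infinite-dimensional Banach space. To see this, choose unit vectors $e_n$ admitting biorthogonal functionals, and use $(t_n)\mapsto x+\varepsilon\sum_n2^{-n}t_ne_n$. ∎
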